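\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\def\bfk{{\mathbf{k}}}
\def\bfm{{\mathbf{m}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Poin}{Poin}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Free multiplicities of both signs\\ on Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiplicity $\bfm:\A\to\Z$ on a Coxeter arrangement $\A$ is called
level when each irreducible localization of rank two has two equal
exponents. Even equivariant multiplicities are examples. In this article
we classify the free level multiplicities, with no restriction on their
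signs, on all irreducible Coxeter arrangements of rank at least three.
They are equivariant except in the types $A_\ell$ and $B_\ell$, where we
obtain families taking both signs and construct bases.
In the type $A_\ell$, negative values bring a global obstruction to
freeness. It is a residue, and we determine the derivation module in
terms of it.
\end{abstract}

\section{Introduction}

Let $\A$ be the arrangement of a finite irreducible Coxeter group $W$
acting on a Euclidean space $V$ of dimension $\ell$. Write $S$ for the
ring of polynomial functions on $V$, $F$ for its field of fractions, and
$\Der_S\subset\Der_F$ for the modules of derivations. The inner product
identifies $1$-forms with derivations through a map $I^*$.
Fix a linear form $\alpha_H$ defining each $H\in\A$.

For a {\bf multiplicity} $\bfm:\A\to\Z$, the module $D(\A,\bfm)$ consists
of those $\theta\in\Der_F$ which have no poles outside the hyperplanes of
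$\A$ and satisfy
\[
\theta(\alpha_H)\in\alpha_H^{\bfm(H)}S_{(\alpha_H)},\qquad
\theta(\beta)\in S_{(\alpha_H)}\quad(\beta\in V^*,\ \beta\perp\alpha_H)
\]
for every $H\in\A$. The definition is due to Ziegler \cite{Z89} for
positive $\bfm$ and to Abe and Terao \cite{A08,AT08} in general.
Derivations are graded by the degree of their coefficients. We call
$\bfm$ {\bf free} if $D(\A,\bfm)$ is a free $S$-module. The degrees of a
homogeneous basis are then its {\bf exponents}.
Put $|\bfm|=\sum_H\bfm(H)$.

Terao \cite{T02} proved the freeness of the constant multiplicities.
Abe, Terao and Wakamiko \cite{ATW} proved it for all equivariant
$\bfm:\A\to\Z$, and pointed out how little is known about the totality of
free multiplicities. For the type $A_\ell$ and $\bfm\ge0$ this problem has
been studied in \cite{ANN,DFMS,DiP,Gr}. Here we allow both signs.

For an intersection $X$ of hyperplanes of $\A$, let $\A_X$ be the set of
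hyperplanes containing $X$, regarded as an arrangement in $V/X$. Let
$\bfm_X$ be the restriction of $\bfm$ to $\A_X$. It is always free when
$\A_X$ has rank two. We say that $\bfm$ is {\bf level} if the two
exponents of $\bfm_X$ coincide whenever $\A_X$ is irreducible of rank two.

In the type $A_\ell$ the hyperplanes are $x_i=x_j$ $(0\le i<j\le\ell)$,
and their multiplicities are denoted by $m_{ij}=m_{ji}$.
In the type $B_\ell$ they are $x_i=0$ and $x_i=\pm x_j$.
Our main result is

\begin{theorem}\label{main}
Let $\ell\ge3$. A multiplicity $\bfm:\A\to\Z$ is free and level if and
only if it is one of the following.
\begin{itemize}
\item[(1)] $\A$ is of the type $A_\ell$ and $m_{ij}=n_i+n_j$ with
$n_0,\dots,n_\ell\in\Z$. Moreover the list
\[
n_0,\ n_1,\ \dots,\ n_\ell,\ -(n_0+\dots+n_\ell)
\]
has at most one negative entry or has at most one positive entry.
\item[(2)] $\A$ is of the type $B_\ell$, and $\bfm$ equals $n_i+n_j$ on
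$x_i=\pm x_j$ and $2n_i+p$ on $x_i=0$. Here $p$ is any integer, and the
integers $n_1,\dots,n_\ell$ are all nonnegative or all nonpositive.
\item[(3)] $\A$ is of any other type, and $\bfm$ is equivariant with even
values.
\end{itemize}
In each case all the exponents are equal to $|\bfm|/\ell$.
\end{theorem}

The freeness in (3) is known from \cite{T02,ATW}, and the case of (1) with
all $n_i\ge0$ is contained in \cite{ANN}. The linear spaces in which these
multiplicities lie are those of the Dunkl weights of Couwenberg, Heckman
and Looijenga \cite{CHL}. Our contribution is the treatment of mixed signs
and the completeness of the list.

The sign condition in (1) is explained by the next theorem. Put
$t_i=x_i-x_0$, and let $R\in S$ be the coefficient of $z^{-1}$ in
$z^{n_0}\prod_{i=1}^{\ell}(z-t_i)^{n_i}$.

\begin{theorem}\label{structure}
Let $\A$ be of the type $A_\ell$ with $\ell\ge2$. Let $n_0\in\Z$,
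$n_1,\dots,n_\ell\in\Z_{\ge0}$ and $\bfk:\A\to\{0,1\}$. Put
$N=n_0+\dots+n_\ell$ and $m_{ij}=n_i+n_j+k_{ij}$. When $n_0<0$, assume
that $m_{0i}\le0$ for all $i$. Then, as graded modules,
\begin{itemize}
\item[(1)] $D(\A,\bfm)\simeq D(\A,\bfk)(-N)$ if $n_0\ge0$ or $N<0$,
\item[(2)] $D(\A,\bfm)\simeq
S\oplus\{\theta\in D(\A,\bfk)\mid\theta(R)=0\}(-N)$ if $n_0<0\le N$.
\end{itemize}
\end{theorem}

\begin{cor}\label{nonfree}
In Theorem \ref{structure}, suppose that $\ell\ge3$, $\bfk=0$ and
$0<N\le\min(n_1,\dots,n_\ell)$. Then $\bfm$ is level and all its proper
localizations are free, but $D(\A,\bfm)$ has projective dimension $\ell-2$.
\end{cor}

For example, take $\ell=3$ and $m_{12}=m_{13}=m_{23}=2$. The choice
$m_{01}=m_{02}=m_{03}=-2$ is free with exponents $(0,0,0)$, while the
choice $m_{01}=m_{02}=m_{03}=-1$ is not free.

Multiplicities which are not level also have counterparts of both signs.
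In the type $A_\ell$, let $\mathbf s$ be equal to $1$ on the hyperplanes
$x_0=x_i$ and to $0$ on the others.

\begin{theorem}\label{mirror}
Let $\A$ be of the type $A_\ell$, and suppose that $m_{ij}\ge0$ for
$1\le i<j\le\ell$. If $\bfm+k\mathbf s$ is free for infinitely many
$k\in\Z$, then there are integers $d_1,\dots,d_\ell$ such that it is free
with exponents $(d_1+k,\dots,d_\ell+k)$ for all but finitely many
$k\in\Z$, positive or negative.
\end{theorem}

These results fall short of the problem raised in \cite{ATW}: we do not
classify the free multiplicities which are not level. They also do not
bear on Terao's conjecture on the combinatorial nature of freeness,
recently disproved over $\mathbb F_{121}$ by Tsujie \cite{Ts}.

We obtain bases by differentiating a single vector field. This is the
method of universal vector fields of \cite{Y02,AY07,ATW}. Our vector field
is an integral of the kind used by Bandlow and Musiker \cite{BM} and by
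Feigin, Wang and Yoshinaga \cite{FWY}. The necessary conditions come from
the local-global formula of Abe, Terao and Wakefield \cite{ATWf}, which
DiPasquale \cite{DiP} used for the same purpose in the type $A_\ell$.

Section 2 contains the construction and the proofs of Theorem
\ref{structure} and Corollary \ref{nonfree}. Section 3 extends the
local-global formula to multiplicities of both signs, and Section 4
applies it in rank three. Theorems \ref{main} and \ref{mirror} are proved
in Section 5.

\section{Proof of Theorem \ref{structure}}

We use the following standard facts (see \cite{Z89,A08,AT08}).
The module $D(\A,\bfm)$ is reflexive, and its dual is $D(\A,-\bfm)$.
Hence freeness and levelness are preserved by $\bfm\mapsto-\bfm$.
If $\bfm$ is free, then so is every $\bfm_X$.

For a finitely generated graded torsion-free module $L$ of rank $r$,
define $\deg L$ by $(\wedge^rL)^{**}\simeq S(-\deg L)$. Then
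$\deg D(\A,\bfm)=|\bfm|$. We use {\bf Saito's criterion} in this form:
a graded reflexive submodule $L\subset D(\A,\bfm)$ of rank $\ell$
satisfies $\deg L\ge|\bfm|$, and equality implies $L=D(\A,\bfm)$.
Indeed, $\deg L-|\bfm|$ is the degree of the divisor along which the two
modules differ, and reflexive modules which agree in codimension one are
equal.

Let $P=\R[t_1,\dots,t_\ell]$. Fix $\nu\in\R$ and
$n_1,\dots,n_\ell\in\Z_{\ge0}$, and put $n=n_1+\dots+n_\ell$ and
$N=\nu+n$. For $z>0$ and $t_1,\dots,t_\ell>0$ consider
\[
\phi(z)=z^{\nu}\prod_{j=1}^{\ell}(z-t_j)^{n_j}
=\sum_{r=0}^{n}a_rz^{\nu+r}\qquad(a_r\in P,\ a_n=1).
\]
Let $R$ be the coefficient of $z^{-1}$, or zero if there is no such term.
We call $\nu$ {\bf resonant} if it is an integer with $-n\le\nu\le-1$.
In that case $R$ is a nonzero form of degree $N+1\ge1$. Otherwise $R$ is a
constant. Define
\[
\Phi_0(z)=\sum_{\nu+r\ne-1}\frac{a_rz^{\nu+r+1}}{\nu+r+1},\qquad
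\Phi(z)=\Phi_0(z)+R\log z,\qquad \zeta_i=\Phi(t_i).
\]

\begin{lemma}\label{zeta}
(1) Both $\Phi_0(t_i)$ and $R$ belong to $t_i^{\nu+n_i+1}P$.

(2) The function $\zeta_i-\zeta_j$ vanishes to order at least $n_i+n_j+1$
along $t_i=t_j$.

(3) Fix a point with distinct positive coordinates. Let $v\in\R^\ell$ and
$c\in\R$, where $c=0$ unless $\nu$ is resonant. Suppose that
$\partial_vR=0$ and $\partial_v\zeta_i+c=0$ for all $i$ at this point.
Then $v=0$ and $c=0$.
\end{lemma}

\noindent{\bf Proof.}
(1) The total degree in $z$ and $t_i$ of each monomial of $\phi$ lies in
$\nu+n_i+\Z_{\ge0}$. Both assertions follow.

(2) We have $\zeta_i-\zeta_j=\int_{t_j}^{t_i}\phi(z)\,dz$. Substitute
$z=t_j+u(t_i-t_j)$.

(3) Put $\Psi(z)=\partial_v\Phi(z)+c$, the derivative being taken with
$z$ fixed. There is no logarithm in $\Psi$, and $\partial_va_n=0$. If
$\nu$ is resonant, then $0$ is one of $\nu+1,\dots,\nu+n$. So in all cases
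$z^{-\nu-1}\Psi(z)$ is a polynomial of degree less than $n$.
The hypothesis reads
\begin{equation}\label{eq:psi}
\Psi(t_i)+v_i\phi(t_i)=0\qquad(1\le i\le\ell).
\end{equation}
If $n_i\ge1$, then $\phi(t_i)=0$, and $\Psi'=\partial_v\phi$ vanishes at
$t_i$ to order at least $n_i-1$. Hence $\Psi$ vanishes there to order at
least $n_i$. This gives $n$ positive zeros, so $\Psi=0$.

Now $\partial_v\phi=0$. Thus $n_iv_i=0$ for all $i$, and
$\partial_va_r=0$ for all $r$, which gives $c=0$. If $n_i=0$, then
$\phi(t_i)\ne0$, and (\ref{eq:psi}) gives $v_i=0$.
\qed

\bigskip

Return to the type $A_\ell$, so that $S=P$. For a multiplicity with
$m_{ij}\ge0$ $(i,j\ge1)$, define
\[
M(\bfm)=\{(g_1,\dots,g_\ell)\mid g_i\in t_i^{m_{0i}}S,\ \
g_i-g_j\in(t_i-t_j)^{m_{ij}}S_{(t_i-t_j)}\}.
\]

\begin{lemma}\label{model}
If the $m_{0i}$ are all nonnegative or all nonpositive, then
$D(\A,\bfm)\simeq M(\bfm)$ as graded modules.
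\end{lemma}

\noindent{\bf Proof.}
In the first case take $g_i=\theta(t_i)$. In the second case write
$\theta=\sum_ig_iI^*(dt_i)$. The condition along $t_i=0$ says that $g_j$
is regular there for $j\ne i$ and that $g_i$ has order at least $m_{0i}$.
Since the inner product of $t_i$ and $t_j$ is $1+\delta_{ij}$, we have
$\theta(t_i-t_j)=g_i-g_j$. This gives the remaining conditions.
\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{structure}.}
Take $\nu=n_0$. It is resonant exactly in the case (2). Note that Lemma
\ref{model} applies and that $|\bfm|=\ell N+|\bfk|$.

Let $\theta\in D(\A,\bfk)$ satisfy $\theta(R)=0$. Then
\[
\theta(\zeta_i)=\theta(\Phi_0(t_i))+R\,\theta(t_i)/t_i
\]
is a rational function. Applying $\theta$ lowers the order along a
hyperplane $H$ by at most $1-\bfk(H)$. Hence Lemma \ref{zeta} (1) and (2)
show that
\[
\theta(\zeta):=(\theta(\zeta_1),\dots,\theta(\zeta_\ell))\in M(\bfm).
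\]
The map $\theta\mapsto\theta(\zeta)$ is $S$-linear and raises degrees by $N$.

In the case (1), $R$ is constant, so the map is defined on all of
$D(\A,\bfk)$. It is injective by Lemma \ref{zeta} (3). Its image is
reflexive of degree $\ell N+|\bfk|$, so it is bijective by Saito's
criterion.

In the case (2), let $K$ be the kernel of the map
$D(\A,\bfk)(-N)\to S$, $\theta\mapsto\theta(R)$, which preserves degrees.
The Euler derivation shows that the image is a nonzero ideal. Let $e$ be
the degree of the greatest common divisor of its elements. Then $K$ is
reflexive of rank $\ell-1$, and $\deg K=|\bfm|-e$.
Since $m_{0i}\le0$, the vector $(1,\dots,1)$ lies in $M(\bfm)$. The map
\[
S\oplus K\longrightarrow M(\bfm),\qquad
(c,\theta)\longmapsto(c,\dots,c)+\theta(\zeta)
\]
is injective by Lemma \ref{zeta} (3). Saito's criterion shows that $e=0$
and that the map is bijective.
\qed

\begin{prop}\label{suff}
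The multiplicities in Theorem \ref{main} (1) and (2) are free and level
for every $\ell\ge2$, and all their exponents equal $|\bfm|/\ell$.
\end{prop}

\noindent{\bf Proof.}
Consider (1). By duality and symmetry we may assume that
$n_1,\dots,n_\ell\ge0$, and that either $n_0\ge0$ or $N\le0$.
Apply Theorem \ref{structure} with $\bfk=0$. In its case (1) we get
$S(-N)^\ell$. In its case (2) we have $N=0$, so $R$ is a nonzero linear
form and we get $S^\ell$.

Consider (2). By duality we may assume that all $n_i\ge0$. Put
$t_i=x_i^2$, and put $\nu=p/2$ for odd $p$ and $\nu=(p-1)/2$ for even $p$.
Then $\nu\notin\Z$ and $R=0$. The function
$\zeta_i\in x_i^{2\nu+2n_i+2}P$ is a Laurent polynomial in $x$, odd in
$x_i$ and even in the other variables. By Lemma \ref{zeta} (2) and this
symmetry, $\zeta_i\mp\zeta_j$ vanishes to order at least $n_i+n_j+1$ along
$x_i=\pm x_j$. Therefore the derivations
\[
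\sum_i\frac{\partial\zeta_i}{\partial t_k}\,\partial_{x_i}\quad(p\text{ odd}),
\qquad
\sum_i\frac{\partial\zeta_i}{\partial x_k}\,\partial_{x_i}\quad(p\text{ even})
\qquad(1\le k\le\ell)
\]
belong to $D(\A,\bfm)$. They are independent by Lemma \ref{zeta} (3), and
each has degree $p+2n=|\bfm|/\ell$. So they form a basis.

In both cases, each irreducible localization of rank two is again of the
form (1) or (2). Thus $\bfm$ is level.
\qed

\bigskip

\noindent{\bf Proof of Corollary \ref{nonfree}.}
For every proper subset $U\subset\{1,\dots,\ell\}$ we have
$n_0+\sum_{i\in U}n_i\le0$. So each irreducible factor of a proper
localization has rank one or is covered by Proposition \ref{suff}. Hence
these localizations are free and $\bfm$ is level.

By Theorem \ref{structure} (2), $D(\A,\bfm)$ is the sum of $S$ and the
module of syzygies of the forms $\partial R/\partial t_k$, which have
degree $N>0$. By the Koszul resolution, it is enough to prove that these
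forms have no common zero $t\in\mathbb C^\ell\setminus\{0\}$.
At such a zero, every $\phi/(z-t_k)$ has residue zero at $z=0$. Write
\[
\phi=z^{\nu'}\prod_{a}(z-a)^{n_a},
\]
where $a$ runs over the $q\ge1$ distinct nonzero values of the $t_i$.
Then $\nu'=N-\sum_an_a\le0$.

If $\nu'=0$, then some $t_k$ is zero because $n_0<0$. But $\phi/z$ has a
nonzero residue, a contradiction.

If $\nu'<0$, then the primitives of the $q$ functions $\phi/(z-a)$,
together with the constants, span a space of dimension $q+1$. It consists
of Laurent polynomials with exponents in $[\nu'+1,N]$. Some nonzero member
vanishes at every $a$, and hence to order at least $n_a$. It then has
$N-\nu'$ nonzero roots, whereas it can have at most $N-\nu'-1$.
\qed

\section{The local-global formula}

For $\bfm\ge0$ the next formula is due to Abe, Terao and Wakefield
\cite{ATWf}. We give a proof which is valid for all signs.

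\begin{prop}\label{lg}
Let $\bfm$ be free with exponents $(d_1,\dots,d_\ell)$. For $X$ of
codimension two, let $(d_1^X,d_2^X)$ be the exponents of $\bfm_X$. Then
\[
\sum_id_i^2-\sum_{H\in\A}\bfm(H)^2
=\sum_X\Bigl((d_1^X)^2+(d_2^X)^2-\sum_{H\supset X}\bfm(H)^2\Bigr).
\]
\end{prop}

\noindent{\bf Proof.}
Put $\bfm^+=\max(\bfm,0)$ and $\bfm^-=\min(\bfm,0)$. For
$\mathcal B\subset\A$, regarded as an arrangement in $V$, set
\begin{align*}
h_{\mathcal B}(u)&=\Poin(D(\mathcal B,\bfm),u)-\Poin(\Der_S,u)\\
&=\Poin\bigl(D(\mathcal B,\bfm)/D(\mathcal B,\bfm^+),u\bigr)
-\Poin\bigl(\Der_S/D(\mathcal B,\bfm^+),u\bigr).
\end{align*}
Consider the three natural maps
\begin{gather*}
\Der_S/D(\A,\bfm^+)\longrightarrow\bigoplus_H\Der_S/D(\{H\},\bfm^+),\\
D(\A,\bfm)/D(\A,\bfm^+)\longrightarrow D(\A,\bfm^-)/\Der_S
\longleftarrow\bigoplus_HD(\{H\},\bfm^-)/\Der_S.
\end{gather*}
They are bijective at every prime ideal containing at most one $\alpha_H$.
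So their kernels and cokernels are supported on the intersections $X$ of
codimension two. Their lengths at the generic point of $X$ do not change
when $\A$ is replaced by $\A_X$. Hence the number
\[
\gamma(\A)=\lim_{u\to1}\,(1-u)^{\ell-2}
\Bigl(h_\A(u)-\sum_{H\in\A}h_{\{H\}}(u)\Bigr)
\]
satisfies $\gamma(\A)=\sum_X\gamma(\A_X)$. We have
\[
h_\A(u)=\sum_i\frac{u^{d_i}-1}{(1-u)^\ell},\qquad
h_{\{H\}}(u)=\frac{u^{\bfm(H)}-1}{(1-u)^\ell},\qquad
\sum_id_i=|\bfm|.
\]
Thus $2\gamma(\A)=\sum_id_i^2-\sum_H\bfm(H)^2$, and the same computation
applies to each $\A_X$.
\qed

\bigskip

A reducible $\A_X$ consists of two orthogonal hyperplanes and contributes
zero. Let $r_H$ be the number of irreducible $\A_X$ of rank two which
contain $H$. For a free level multiplicity we obtain
\begin{equation}\label{eq:level}
\sum_id_i^2=\frac12\sum_{X}|\bfm_X|^2-\sum_H(r_H-1)\bfm(H)^2,
\end{equation}
where the first sum on the right runs over the irreducible $\A_X$ of rank
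two.

\begin{lemma}\label{ranktwo}
(1) If the multiplicity $m_{ij}=n_i+n_j$ on $A_2$ has equal exponents,
then $n_0,n_1,n_2\in\Z$ and $n_0n_1n_2(n_0+n_1+n_2)\ge0$.

(2) If the multiplicity on $B_2$ equal to $2n_i+p$ on $x_i=0$ and to
$n_1+n_2$ on $x_1=\pm x_2$ has equal exponents, then $n_1n_2\ge0$.
\end{lemma}

\noindent{\bf Proof.}
(1) The common exponent $n_0+n_1+n_2$ is an integer, so each $n_i$ is an
integer. Let $a,b,c$ be the multiplicities of the three lines
$\alpha=0$, $\beta=0$, $\delta=0$. Suppose that $|c|>|a|+|b|$. By duality
we may assume $c>0$. For a nonzero vector $v$ with $\delta(v)=0$, the
derivation $\alpha^{\max(a,0)}\beta^{\max(b,0)}\partial_v$ lies in the
module and has degree less than $(a+b+c)/2$. This is impossible. Hence
$|a|,|b|,|c|$ satisfy the triangle inequalities, and so
\[
(a+b+c)(-a+b+c)(a-b+c)(a+b-c)\ge0.
\]
The left side equals $16\,n_0n_1n_2(n_0+n_1+n_2)$.

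(2) By duality assume $n_1+n_2\ge0$. The derivation
$x_i^{2n_i+p}(x_1^2-x_2^2)^{n_1+n_2}\partial_{x_i}$ lies in the module.
Its degree must be at least the common exponent $p+2n_1+2n_2$. Hence
$n_i\ge0$.
\qed

\section{The cases of $A_3$, $B_3$ and $H_3$}

Let $\ell=3$, and let $\bfm$ be free and level. Expanding
(\ref{eq:level}) gives $\sum_id_i^2-\frac13|\bfm|^2=-q(\bfm)$, where
\[
q(\bfm)=\frac12\sum_H(r_H-1)\bfm(H)^2+\sum_{\{H,K\}}\bfm(H)\bfm(K)
-\frac16|\bfm|^2 .
\]
The second sum runs over the pairs whose intersection lies on no third
hyperplane. Up to normalization, $q$ is the Hirzebruch quadratic form
\cite{dBP}. Since $\sum_id_i=|\bfm|$, the Cauchy--Schwarz inequality gives
$q(\bfm)\le0$. We now write $q$ as a sum of squares, all of which must
then vanish.

\bigskip
\noindent$\bullet$ {\bf The case of $A_3$}

\medskip
Here $r_H=2$. Put $s_1=m_{01}+m_{23}$, $s_2=m_{02}+m_{13}$ and
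$s_3=m_{03}+m_{12}$. Then
\[
q(\bfm)=\frac16\sum_{i<j}(s_i-s_j)^2 .
\]
Hence $s_1=s_2=s_3$.

\bigskip
\noindent$\bullet$ {\bf The case of $B_3$}

\medskip
For $\{i,j,k\}=\{1,2,3\}$, let $a_k$ be the multiplicity of $x_k=0$ and
$b_k^{\pm}$ that of $x_i=\pm x_j$. The corresponding values of $r_H$ are
$2$ and $3$. With $s_k=a_k+b_k^++b_k^-$ we find
\[
q(\bfm)=\frac12\sum_k(b_k^+-b_k^-)^2+\frac16\sum_{i<j}(s_i-s_j)^2 .
\]
Hence $b_k^+=b_k^-$. If we write this number as $n_i+n_j$, then
$a_k-2n_k$ does not depend on $k$.

\bigskip
\noindent$\bullet$ {\bf The case of $H_3$}

\medskip
Here $r_H=4$. The fifteen hyperplanes fall into five mutually orthogonal
triples. Let $s_1,\dots,s_5$ be the sums of $\bfm$ over these triples. Then
\[
q(\bfm)=\sum_H\Bigl(\bfm(H)-\frac{|\bfm|}{15}\Bigr)^2
+\frac12\sum_{i}\Bigl(s_i-\frac{|\bfm|}{5}\Bigr)^2 .
\]
Hence $\bfm$ is constant.

\section{Proofs of Theorems \ref{main} and \ref{mirror}}

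\noindent{\bf Proof of Theorem \ref{main}.}
The multiplicities in (1) and (2) are free and level by Proposition
\ref{suff}. An even constant multiplicity on an irreducible Coxeter
arrangement is free with equal exponents, by \cite{T02} and duality. The
same holds for an even equivariant multiplicity on $F_4$ by
\cite[Theorem 1.3 (4)]{ATW}, and on $B_2$ by Proposition \ref{suff}.
So the multiplicities in (3) are free and level, with equal exponents.

Conversely, let $\bfm$ be free and level. Its localizations are free and
level too, so Section 4 and Lemma \ref{ranktwo} apply to them.

\medskip
{\it The type $A_\ell$.}
By the case of $A_3$, the number $n_i=(m_{ij}+m_{ik}-m_{jk})/2$ does not
depend on $j$ and $k$. So $m_{ij}=n_i+n_j$. Lemma \ref{ranktwo} (1) gives
$n_i\in\Z$ and
\begin{equation}\label{eq:heron}
n_in_jn_k(n_i+n_j+n_k)\ge0\qquad(i,j,k\text{ distinct}).
\end{equation}
Put $N=\sum_in_i$. The right side of (\ref{eq:level}) is a polynomial in
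the $n_i$. By Proposition \ref{suff} it equals $\ell N^2$ whenever all
$n_i\ge0$, and hence identically. As $\sum_id_i=\ell N$, every exponent
equals $N$.

Suppose that $n_i,n_j>0$ and $n_k,n_r<0$ for four distinct indices. Then
(\ref{eq:heron}) gives $n_i+n_j+n_k\le0\le n_i+n_k+n_r$, so $n_j\le n_r$,
which is absurd. After changing the sign of $\bfm$ and renumbering, we may
therefore assume that $n_1,\dots,n_\ell\ge0$.

If $n_0\ge0$, then (1) holds. If at most one of $n_1,\dots,n_\ell$ is
positive, then the list in (1) has at most three nonzero entries, and (1)
holds again. In the remaining case, (\ref{eq:heron}) implies
$m_{0i}=n_0+n_i<0$ for every $i\ge1$. Then $(1,\dots,1)$ is an element of
$M(\bfm)$ of degree zero. By Lemma \ref{model} the exponent $N$ is at most
zero. So $n_0$ is the only negative entry of the list.

\medskip
{\it The type $B_\ell$.}
By the case of $B_3$, the hyperplanes $x_i=x_j$ and $x_i=-x_j$ have the
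same multiplicity. It has the form $n_i+n_j$; for $\ell\ge4$ this follows
from the case of $A_3$. By the case of $B_3$ again, $x_i=0$ has
multiplicity $2n_i+p$ with $p$ independent of $i$. Lemma \ref{ranktwo}
gives $n_i\in\Z$ and $n_in_j\ge0$. This is (2).

\medskip
{\it The types $D_\ell$ and $E_\ell$.}
First consider $D_4$. The localizations $x_i=x_j=x_k=0$ are of the type
$A_3$. They show that the sum of the multiplicities of $x_i=x_j$ and
$x_i=-x_j$ is independent of $i,j$, and so equals $|\bfm|/6$. By triality,
every orthogonal pair has this sum. Each hyperplane belongs to a set of
four mutually orthogonal ones, so $\bfm$ is constant.

In general, each parabolic subgroup of the type $A_2$ lies in one of the
type $D_4$. Hence any two non-orthogonal hyperplanes have equal
multiplicities, and $\bfm$ is constant by irreducibility.

\medskip
{\it The types $H_3$ and $H_4$.}
Each irreducible parabolic subgroup of rank two lies in one of the type
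$H_3$. So $\bfm$ is constant for the same reason.

\medskip
{\it The type $F_4$.}
A parabolic subgroup of the type $B_2$ lies in parabolic subgroups of the
type $B_3$ of both conjugacy classes. Hence $\bfm$ is constant on each of
its two orthogonal pairs. In every localization of the type $B_3$ we then
have $a_1=a_2=a_3$, so all the $b_k^\pm$ are equal. Every parabolic
subgroup of the type $A_2$ lies in one of the type $B_3$, so $\bfm$ is
constant on its hyperplanes. It follows that $\bfm(sH)=\bfm(H)$ for every
$H$ and every reflection $s$. Thus $\bfm$ is equivariant.

\medskip
In the types $D$, $E$, $F$ and $H$, every $H$ belongs to a localization of
the type $A_2$ on which $\bfm$ is constant. Its common exponent
$3\bfm(H)/2$ is an integer, so $\bfm(H)$ is even. This is (3).
\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{mirror}.}
For large $|k|$, Lemma \ref{model} identifies $D(\A,\bfm+k\mathbf s)$ with
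$M(\bfm+k\mathbf s)$. Write an element of degree $d+k$ as
$g_i=t_i^{m_{0i}+k}h_i$, where $h_i\in S$ has degree $d-m_{0i}$. Dividing
$g_i-g_j$ by $t_j^k$, we see that the condition along $t_i=t_j$ is
\[
t_i^{m_{0i}}h_i\sum_{r<m_{ij}}\binom kr\Bigl(\frac{t_i-t_j}{t_j}\Bigr)^{r}
\equiv t_j^{m_{0j}}h_j \pmod{(t_i-t_j)^{m_{ij}}}.
\]
For fixed $d$, this is a finite linear system in the coefficients of the
$h_i$, whose entries are polynomials in $k$. Choose a basis
$\mathcal H_d$ of its solutions over $\R(k)$ with entries in $\R[k]$.
For all but finitely many integers $k$, it specializes to a basis of the
solutions over $\R$.

If $\bfm+k\mathbf s$ is free with exponents $d_i+k$ and $|k|$ is large,
then $d_i\ge\min_jm_{0j}$ and $\sum_id_i=|\bfm|$. There are only finitely
many such tuples $(d_1,\dots,d_\ell)$, so one of them occurs for
infinitely many $k$. By multilinearity, we can choose one element from
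each of $\mathcal H_{d_1},\dots,\mathcal H_{d_\ell}$ so that their
determinant is nonzero for some $k$. This determinant is a polynomial in
$k$ with coefficients in $S$, so it is nonzero for all but finitely many
$k$. Since $\sum_i(d_i+k)=|\bfm+k\mathbf s|$, Saito's criterion shows that
the chosen elements give a basis for all but finitely many $k$.
\qed

\end{document}
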